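\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title{A short proof of two bounds for the density zero ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\spr}{\mathfrak{s}(\mathfrak{pr})}
\newcommand{\ZZ}{\mathcal{Z}_0}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\BS}{\omega^{\omega}}
\newcommand{\cube}{[\omega]^{\omega}}
\newcommand{\rt}[1]{\lfloor\sqrt{#1}\rfloor}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}

\begin{document}

\begin{abstract}
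We give a short, self-contained proof of Raghavan's inequalities $\cov^*(\ZZ)\le\max\{\bb,\spr\}$ and $\min\{\dd,\rr\}\le\non^*(\ZZ)$, where $\ZZ$ is the ideal of sets of asymptotic density zero.
Both are read off from a single explicit family of density zero sets, defined by congruences modulo powers of two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A subset $Z$ of the set $\omega$ of natural numbers has \emph{asymptotic density zero} when $|Z\cap N|/N$ tends to $0$ as $N\to\infty$.
These sets form an ideal, denoted $\ZZ$, and every infinite subset of $\omega$ has an infinite subset in $\ZZ$.
This note concerns the following two cardinals.

\begin{Def}\label{def:covnon}
\begin{align*}
 \cov^*(\ZZ)&=\min\{|\F|:\F\subset\ZZ\text{ and }\forall X\in\cube\ \exists Z\in\F\ [\,|X\cap Z|=\aleph_0\,]\},\\
 \non^*(\ZZ)&=\min\{|\F|:\F\subset\cube\text{ and }\forall Z\in\ZZ\ \exists X\in\F\ [\,|X\cap Z|<\aleph_0\,]\}.
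\end{align*}
\end{Def}

Hern\'andez-Hern\'andez and Hru\v{s}\'ak~\cite{HH} compared these invariants with the cardinals of Cicho\'n's diagram and left open the inequality $\cov^*(\ZZ)\le\dd$.
Raghavan and Shelah~\cite{RS} proved it.
Raghavan~\cite{R} then obtained the sharper bounds
\[
 \cov^*(\ZZ)\le\max\{\bb,\spr\}\qquad\text{and}\qquad\min\{\dd,\rr\}\le\non^*(\ZZ),
\]
where $\spr$ is the splitting number for partitions into infinitely many pieces.
His results have since been used by Cie\'slak, Gappo, Mart\'inez-Celis and Yamazoe~\cite{CGMY} to show, among other things, that $\cov^*(\ZZ)\le\non^*(\ZZ)$.
Our purpose is to give a simpler proof of the two displayed inequalities.
It uses only the definitions of the cardinals involved, and it also yields the consequence for forcing drawn in \cite{R} (Corollary~\ref{cor:forcing} below).

The underlying strategy is Raghavan's.
One cuts $\omega$ into finite blocks and tries to guess, in each block, the position of a point of a given infinite set $X$.
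After $X$ is thinned out by a compactness argument, a splitting family supplies arbitrarily accurate guesses, and an unbounded family turns them into a set of density zero.
In \cite{R} the guesses are made by a strong coloring or a promptly splitting sequence, and they are branches through finite trees of sets taken from \cite{RS}.
The argument also needs a density criterion from \cite{RS} and several constructions of interval partitions.

We make two changes.
First, on an interval the trees of \cite[Lemma~13]{RS} consist of residue classes modulo powers of two.
So a single integer can serve as a guess at every level of accuracy, and we take that integer to be the index of a piece of a splitting partition.
This removes the trees, the colorings and prompt splitting.
Second, the resulting sets form a decreasing sequence with densities tending to zero, so any set almost contained in all of them belongs to $\ZZ$.
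This standard observation replaces the density criterion and the work with interval partitions.
What remains is one counting estimate (Lemma~\ref{lem:density}) and one use of the pigeonhole principle (Lemma~\ref{lem:meet}).
The passage from these lemmas to the two inequalities follows the usual pattern of sequential composition; see \cite[Section~4]{Blass}.

Our notation is as follows.
We identify $N\in\omega$ with $\{0,\dots,N-1\}$, write $\cube$ for the set of infinite subsets of $\omega$, and allow equality in $\subset$.
For $f,g\in\BS$, $g\le^*f$ means that $g(k)\le f(k)$ for all but finitely many $k$.
The cardinals $\bb$ and $\dd$ are the least sizes of an unbounded and of a cofinal subset of $(\BS,\le^*)$.
A set $S$ \emph{splits} $A$ if $A\cap S$ and $A\setminus S$ are infinite, and $\rr$ is the least size of a subfamily of $\cube$ such that no one set splits all its members.
For $\sss$ and $\uu$, which appear only in comments, see \cite{Blass}.
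Numbered references to \cite{R} are to its first arXiv version.

\section{Splitting by partitions}\label{sec:splitting}

We identify a partition $\langle x_i:i\in\omega\rangle$ of $\omega$ with the function that takes the value $i$ on $x_i$.
Definition~3 of \cite{R} then reads as follows.

\begin{Def}\label{def:spr}
A function $p\in\BS$ \emph{splits} $A\in\cube$ if $p$ takes every value in $\omega$ infinitely often on $A$.
The cardinal $\spr$ is the least size of a family $P\subset\BS$ such that each $A\in\cube$ is split by some $p\in P$.
\end{Def}

This definition is all that the two inequalities require, and the reader may now go to Section~\ref{sec:bounds}.
The rest of this section serves only to recover two statements that are phrased in \cite{R} in terms of other notions of splitting.

A sequence $\langle x_i:i\in\omega\rangle$ of subsets of $\omega$ \emph{promptly splits} $A$ if, for every $n$, each of the $2^{n+1}$ cells determined by $x_0,\dots,x_n$ has infinite intersection with $A$.
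A coloring $c:\kappa\times\omega\times\omega\to2$ is \emph{tortuous} if, whenever $A\in\cube$ and $\kappa$ is the disjoint union of possibly empty sets $K_n$ $(n\in\omega)$, there is an $n$ such that every $\sigma\in2^{n+1}$ equals $\langle c(\alpha,k,i):i\le n\rangle$ for some $\alpha\in K_n$ and some $k\in A$ with $k>n$.
The next lemma condenses parts of \cite[Lemmas~4, 7 and 8]{R}.

\begin{Lemma}\label{lem:variants}
\begin{enumerate}
 \item Given $\langle x_i:i\in\omega\rangle$, let $p(k)$ be the least $i$ with $k\in x_i$, or $0$ if there is none.
 Then $p$ splits every set that $\langle x_i:i\in\omega\rangle$ promptly splits.
 \item If there is a tortuous coloring $c:\kappa\times\omega\times\omega\to2$, then $\spr\le\kappa$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), note that $p$ has the value $i$ on the cell $x_i\setminus\bigcup_{j<i}x_j$.

For (2), let $p_\alpha(k)$ be the least $i$ with $c(\alpha,k,i)=1$, or $0$ if there is none.
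Suppose that no $p_\alpha$ splits $A\in\cube$.
Fix a sequence $\langle j_n:n\in\omega\rangle$ with $j_n\le n$ that lists every natural number infinitely often.
For each $\alpha<\kappa$ there is an $n$ such that $p_\alpha$ omits the value $j_n$ on $\{k\in A:k>n\}$; put $\alpha$ into $K_n$ for the least such $n$.
Take the $n$ provided by tortuousness, and let $\sigma\in2^{n+1}$ be the characteristic function of $\{j_n\}$.
We obtain $\alpha\in K_n$ and $k\in A$ with $k>n$ and $p_\alpha(k)=j_n$, a contradiction.
\end{proof}

\section{Bounds for $\cov^*(\ZZ)$ and $\non^*(\ZZ)$}\label{sec:bounds}

Both inequalities will be witnessed by the following sets.

\begin{Def}\label{def:Z}
For $p,g\in\BS$ and $k\in\omega$, let
\begin{align*}
 D(p,k)&=\bigl\{m\in\omega: m\equiv p(\rt{m})\pmod{2^k}\bigr\},\\
 Z(p,g)&=\bigcup_{k\in\omega}\{m\in D(p,k):m<g(k)\}.
\end{align*}
\end{Def}

\begin{Lemma}\label{lem:density}
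$Z(p,g)\in\ZZ$ for all $p,g\in\BS$.
\end{Lemma}

\begin{proof}
Fix $k$.
The set $\{0,\dots,N-1\}$ is the disjoint union of at most $\sqrt N+1$ intervals on each of which $\rt{m}$ is constant.
On such an interval $I$, the set $D(p,k)$ agrees with one residue class modulo $2^k$, so it has at most $2^{-k}|I|+1$ points there.
Hence
\[
 |D(p,k)\cap N|\le2^{-k}N+\sqrt N+1 .
\]
Since $D(p,j)\subset D(p,k)$ for all $j\ge k$, only finitely many points of $Z(p,g)$ lie outside $D(p,k)$.
Therefore $\limsup_N|Z(p,g)\cap N|/N\le2^{-k}$, and $k$ was arbitrary.
\end{proof}

\begin{Lemma}\label{lem:meet}
For every $X\in\cube$ there is $A_X\in\cube$ with the following property.
If $p\in\BS$ splits $A_X$, then there is $f_{X,p}\in\BS$ such that $X\cap Z(p,g)$ is infinite for every $g\not\le^*f_{X,p}$.
\end{Lemma}

\begin{proof}
By the pigeonhole principle, choose infinite sets $X\supset X_0\supset X_1\supset\cdots$ and numbers $r_k\in\omega$ such that all members of $X_k$ are congruent to $r_k$ modulo $2^k$.
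Pick $m_0<m_1<\cdots$ with $m_j\in X_j$, and put
\[
 A_X=\{\rt{m_j}:j\in\omega\}.
\]
Suppose that $p$ splits $A_X$.
For each $k$ there is then some $j\ge k$ with $p(\rt{m_j})=r_k$; let $f_{X,p}(k)=m_j$ for one such $j$.
As $m_j\in X_k$, we have $m_j\equiv r_k\pmod{2^k}$.
Thus $f_{X,p}(k)\in X\cap D(p,k)$ and $f_{X,p}(k)\ge k$.
If $g\not\le^*f_{X,p}$, then $f_{X,p}(k)<g(k)$ for infinitely many $k$, and each such $k$ gives a point $f_{X,p}(k)\ge k$ of $X\cap Z(p,g)$.
\end{proof}

\begin{Theorem}[Raghavan]\label{thm:cov}
$\cov^*(\ZZ)\le\max\{\bb,\spr\}$.
\end{Theorem}

\begin{proof}
Let $P$ be a family of size $\spr$ as in Definition~\ref{def:spr}, and let $U\subset\BS$ be unbounded and of size $\bb$.
Given $X\in\cube$, choose $p\in P$ splitting $A_X$, and then $g\in U$ with $g\not\le^*f_{X,p}$.
By Lemma~\ref{lem:meet}, $X\cap Z(p,g)$ is infinite.
So the family $\{Z(p,g):p\in P,\ g\in U\}$, which is contained in $\ZZ$ by Lemma~\ref{lem:density}, witnesses the inequality.
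\end{proof}

Together with Lemma~\ref{lem:variants}(2), this gives the form stated in \cite[Theorem~29]{R}: if $\kappa$ carries a tortuous coloring, then $\cov^*(\ZZ)\le\max\{\bb,\kappa\}$.
The forcing consequence \cite[Corollary~31]{R} is equally direct.

\begin{Cor}[Raghavan]\label{cor:forcing}
Suppose that a forcing extension $\V[G]$ contains a set $X\in\cube$ whose intersection with every member of $\V\cap\ZZ$ is finite.
Then $\V[G]$ contains a function dominating $\V\cap\BS$, or an infinite subset of $\omega$ that no sequence from $\V$ promptly splits.
\end{Cor}

\begin{proof}
Apply Lemma~\ref{lem:meet} in $\V[G]$.
If a sequence from $\V$ promptly splits $A_X$, then some $p\in\V$ splits $A_X$, by Lemma~\ref{lem:variants}(1).
For each $g\in\V\cap\BS$ we have $Z(p,g)\in\V\cap\ZZ$, so $X\cap Z(p,g)$ is finite, and hence $g\le^*f_{X,p}$.
\end{proof}

For the dual inequality we must split many sets at once.
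We do this by repeated splitting, as in the proof of \cite[Lemma~33]{R}.

\begin{Lemma}\label{lem:reap}
If $\mathcal A\subset\cube$ and $|\mathcal A|<\rr$, then some $p\in\BS$ splits every $A\in\mathcal A$.
\end{Lemma}

\begin{proof}
Recursively choose $S_i\subset\omega$ that splits $A\setminus\bigcup_{j<i}S_j$ for every $A\in\mathcal A$.
This is possible because there are fewer than $\rr$ of these sets and each step leaves them infinite.
Let $p(n)$ be the least $i$ with $n\in S_i$, or $0$ if there is none.
Then $p$ has the value $i$ on the infinite set $(A\cap S_i)\setminus\bigcup_{j<i}S_j$.
\end{proof}

\begin{Theorem}[Raghavan]\label{thm:non}
$\min\{\dd,\rr\}\le\non^*(\ZZ)$.
\end{Theorem}

\begin{proof}
Let $\F\subset\cube$ have size less than $\min\{\dd,\rr\}$.
By Lemma~\ref{lem:reap}, one $p$ splits $A_X$ for all $X\in\F$.
Since $|\F|<\dd$, one $g$ satisfies $g\not\le^*f_{X,p}$ for all $X\in\F$.
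By Lemmas~\ref{lem:density} and~\ref{lem:meet}, the set $Z(p,g)$ belongs to $\ZZ$ and has infinite intersection with every $X\in\F$.
\end{proof}

Theorem~\ref{thm:non} is sometimes quoted with $\uu$ in place of $\rr$.
The two versions agree, by the inequality $\rr\le\uu$ and Aubrey's theorem that $\min\{\dd,\uu\}\le\rr$; see \cite{Aubrey} and also \cite[Lemma~36]{R}.

\section{Questions}\label{sec:questions}

Raghavan asks in \cite{R} whether $\spr\le\max\{\bb,\sss\}$ and whether $\cov^*(\ZZ)\le\bb$.
The second problem is still listed as open in \cite{C}, and the argument above settles neither.
A positive answer to either one would also answer the following.

\begin{Question}
Is $\cov^*(\ZZ)\le\max\{\bb,\sss\}$?
\end{Question}

\end{document}
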